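# The minimax regret of linear bandits: Sharp control via query complexity, and the limits of geometry

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how the minimax regret of a stochastic linear bandit depends on its action set. Known bounds use geometric quantities such as dimension, entropy and Gaussian width, and characterizing the optimal rate across action sets is an open problem. We show that no quantity that is stable under small perturbations of the set can do so. Our main result associates a symmetric convex action set with every unambiguous DNF formula, and determines its minimax regret, up to a polylogarithmic factor in the dimension, by the randomized query complexity of the formula. The same construction gives two convex bodies in $\mathbb R^d$, at Banach–Mazur distance $1+o(1)$, whose minimax regrets are at most $d^{2/3}\sqrt T$ and at least $d^{5/6}\sqrt T$, up to powers of $\log d$, for every horizon $T\ge d^2$. The correspondence also preserves rounds of adaptivity. Consequently, attaining the minimax regret of a given action set can require $d^{1/3-o(1)}$ batches. For identifying an $\epsilon$-optimal action we obtain a strict hierarchy: $B$ batches can suffice with $\tilde O(d/\epsilon^2)$ samples, while $B-1$ batches need order $d^{3/2}/(B^3\epsilon^2)$.

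## 1 Introduction

Many minimax rates in statistics can be read off from the geometry of a set, through its metric entropy or one of its widths. Such formulas are insensitive to fine detail: enlarging the set by one percent changes the rate by at most a constant factor. It is natural to look for a similar theory when the statistician chooses each measurement in the light of earlier ones.

The stochastic linear bandit is the basic model of this kind. Over $T$ rounds, regret $\tilde O(d\sqrt T)$ is achievable on every action set in $\mathbb R^d$, and this order is optimal for the Euclidean ball [DHK08, RT10]. Other sets are much easier. Lattimore and Szepesvári [LS20, Chapter 24] pose the characterization of the optimal regret across action sets as an open question. Later work has treated particular families of convex sets [BG23, ZHC25], and has given general upper bounds in terms of a Gaussian width [WKJ21]. A related literature shows that the usual worst-case rates need little adaptivity, since $O(\log T)$ or even $O(\log\log T)$ batches suffice [PRCS16, EKMM21, RYZ21].

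The closest work to ours is by Maiti, Xu and Jamieson [MXJ26], who study identification of an $\epsilon$-optimal action. They prove that the Gaussian width characterizes the sample complexity of non-adaptive designs. They also show that, on a union of Euclidean balls, adaptive sampling does polynomially better by first estimating norms. This rules out one candidate formula for identification, but leaves room for others. For general classes of reward functions, there are obstructions to characterizing learnability by a dimension [HY23, BPDS25]. Those results do not concern the rates of finite-dimensional linear models.

In this paper, we prove that a stable geometric characterization does not exist, even for symmetric convex action sets and Gaussian noise. Near one fixed convex body, the minimax regret varies over a polynomial range, and on the sets that we construct it is determined by the complexity of a decision tree problem.

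### 1.1 Some motivating examples

**Example 1 (Selecting and tuning a system).** An experimenter can run one of $k$ systems, each with $m$ linear controls and a unit power budget. Write $a=(a_1,\dots,a_k)$ with *blocks* $a_b\in\mathbb R^m$. If resources can be shared between systems, the action set is
$$K:=\Big\{a\in\mathbb R^{km}\ \Big|\ \sum_{b=1}^k\|a_b\|\le 1\Big\},\tag{1}$$
where $\|\cdot\|$ is the Euclidean norm. This is the convex hull of the set used in [MXJ26]. Suppose that the true feasible set is known to lie between $K$ and $1.01K$. Does this determine the order of its minimax regret?

**Example 2 (Experiments run in stages).** In clinical trials and large online experiments, many measurements are launched together, and the design is revised only a few times. Do logarithmically many revisions always suffice to compete with the best fully sequential policy for the action set at hand?

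We answer both questions in the negative.

### 1.2 Problem formulation

Let $A\subset\mathbb R^d$ be an origin-symmetric convex body. The unknown parameter $\theta$ is constrained only by boundedness of the mean rewards, so it ranges over the polar body $A^\circ=\{\theta\mid \max_{a\in A}|\langle a,\theta\rangle|\le1\}$. At time $t$, a policy pulls $a_t\in A$ and observes $\langle a_t,\theta\rangle+\xi_t$, where the $\xi_t$ are independent $N(0,1)$ variables. Put
$$\operatorname{gap}(a):=\max_{a'\in A}\langle a'-a,\theta\rangle .$$

A *$B$-batch policy* makes its pulls in at most $B$ groups. The length and actions of each group may depend on the rewards of earlier groups and on internal randomness. The minimax regret is
$$\operatorname{Reg}^B_T(A):=\inf_{B\text{-batch policies}}\ \sup_{\theta\in A^\circ}\ \mathbb E\sum_{t=1}^T\operatorname{gap}(a_t).$$
Similarly, $N^B_\epsilon(A)$ is the least $n$ for which some $B$-batch policy with at most $n$ pulls outputs $\hat a\in A$ with $\mathbb P[\operatorname{gap}(\hat a)\le\epsilon]\ge0.9$ for every $\theta\in A^\circ$. We omit $B$ when it is unrestricted. The symbols $\lesssim$ and $\gtrsim$ hide universal constants.

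### 1.3 Overview of our results

Given a DNF formula $F$ on $k$ variables and a small $\delta>0$, we build a body $A_F$ with $K\subset A_F\subset(1+\delta)K$. Each variable is encoded in the *direction* of one block of $\theta$. Each term of $F$ contributes actions that earn a small bonus when the term is satisfied.

The construction rests on the gap between testing and estimation. The norm of a block is cheap to learn, which makes $K$ easy. Its direction is expensive to learn, which makes reading a variable behave like a query.

Section 2 describes the construction. Section 3 states upper and lower bounds and derives their consequences. Section 4 contains the main proofs, and three auxiliary lemmas are proved in the appendices.

## 2 Background

We begin with the relevant notion of query complexity, and then define the action sets.

### 2.1 Query complexity

Let $\Sigma$ be a finite alphabet. A *term of width $w$* consists of a set $S\subset[k]$ of $w$ variables, together with symbols $(s_b)_{b\in S}$. A string $z\in\Sigma^k$ *satisfies* the term if $z_b=s_b$ for all $b\in S$. In this paper, a *formula* $F$ is a collection of terms of a common width $w$, such that each string satisfies at most $k$ of them. It is *unambiguous* if each string satisfies at most one.

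A $B$-round query algorithm inspects coordinates of $z$ in $B$ successive groups, and may be randomized. It *reads* a term if it inspects all of the term's variables. We use two complexity measures.

- $q_B(F)$ is the least worst-case number of queries of a $B$-round algorithm that, whenever $z$ satisfies a term, reads **some** satisfied term with probability at least $2/3$.
- $\bar q_B(F)$ is defined in the same way, except that the algorithm must read **every** satisfied term.

For nonempty $F$ we have $w\le q_B\le\bar q_B\le k$, and $q_B=\bar q_B$ if $F$ is unambiguous. Again we omit $B$ when it is unrestricted.

### 2.2 Codebooks and action sets

Fix the constants $\rho:=e^{-11}$ and $\gamma:=\rho^2/32$, and let $\nu:=N(0,I_m/m)$. A *weak tilt* is a function $f=\ell/\int\ell\,d\nu$, where
$$\ell(x)=\exp\big(\langle h,x\rangle-\tfrac12x^\top Wx\big),\qquad h\in\mathbb R^m,\quad W\succeq0,\quad \operatorname{tr}W\le m^2/10 .$$
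Weak tilts are the posterior densities, relative to $\nu$, that can arise from a limited amount of Gaussian linear measurement.

**Lemma 1.** *There are universal constants $\kappa\ge1$ and $m_0$ with the following property. If $m\ge m_0$ and $\kappa\sqrt{\log m/m}\le\delta\le1$, then there are disjoint nonempty finite sets $C_s=-C_s\subset\mathbb R^m$, indexed by $s\in[m]$, such that:*

*(a) Every codeword $x\in\bigcup_sC_s$ satisfies $\big|\|x\|-1\big|\le\delta/100$. The directions $x/\|x\|$ of distinct codewords are at distance at least $\rho$.*

*(b) For every $s$, every weak tilt $f$ and every unit vector $u$,*
$$\frac1{|C_s|}\sum_{x\in C_s}f(x)\le1+\frac2{m^2},\qquad \frac1{|C_s|}\sum_{x\in C_s}f(x)\,\mathbb I[\langle u,x\rangle\ge0.9]\le e^{-m/5}.$$

See Appendix A for the proof. Hiding a symbol in a random codebook is the idea behind Wyner's wiretap codes [Wyn75]. Here the guarantee must hold for all tilts at once, because the policy knows the codebooks and measures adaptively.

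From now on we take $m_0$ sufficiently large, set $d=km$, and assume that
$$m\ge m_0,\qquad k\le m,\qquad \Sigma\subset[m],\qquad \kappa\sqrt{\log m/m}\le\delta\le\gamma/w .\tag{2}$$
Given a term $(S,(s_b))$ of $F$ and codewords $x_b\in C_{s_b}$ for $b\in S$, the associated *bonus action* is
$$a_b=\frac{1+\delta}{w}\,\frac{x_b}{\|x_b\|}\quad(b\in S),\qquad a_b=0\quad(b\notin S).$$
Let $A_F$ be the convex hull of $K$ and all bonus actions. It is a symmetric convex body, and $K\subset A_F\subset(1+\delta)K$. The empty formula gives $A_F=K$; in that case we set $w=1$ and $\bar q_B(F)=0$.

## 3 Main results and their consequences

We now state bounds for the bodies $A_F$, and then apply them to particular formulas.

### 3.1 Upper bounds

**Theorem 1.** *Assume conditions (2).*

*(a) For every $T\ge1$,*
$$\operatorname{Reg}_T(A_F)\lesssim(\log d)^2\sqrt{\big(km^{3/2}+m^2+\delta m^2\,\bar q(F)\big)\,T}.$$

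*(b) For every $B\ge2$ and $0<\epsilon\le\delta/40$,*
$$N^B_\epsilon(A_F)\lesssim\frac{km+m^2+\delta^2m^2\,\bar q_B(F)}{\epsilon^2}\,\log^2(d/\epsilon).$$

The proof is in Section 4.1. These bounds hold for all $\theta\in A_F^\circ$, although most such vectors encode no string. The reason is that a bonus action can beat every action in $K$ only if each of its blocks is closely aligned with $\theta$.

### 3.2 Lower bounds

**Theorem 2.** *Assume conditions (2), let $F$ be nonempty, and let $1\le B\le\infty$.*

*(a) For every $T\ge km^2/\delta$,*
$$\operatorname{Reg}^B_T(A_F)\ge\frac1{2000}\sqrt{\delta m^2\,q_B(F)\,T}.$$

*(b) For every $0<\epsilon\le\delta/40$,*
$$N^B_\epsilon(A_F)\ge\frac{\delta^2m^2\,q_B(F)}{16000\,\epsilon^2}.$$

The proof, in Section 4.2, converts any bandit policy into a query algorithm with the same number of rounds. This strategy follows the lifting theorems of communication complexity [RM99, GPW17].

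### 3.3 Consequences for particular formulas

#### 3.3.1 Nearly identical action sets

Our first application concerns an OR of single variables.

**Corollary 1.** *Let $k$ be sufficiently large, $m=k^2$ and $d=k^3$, and let $\kappa\sqrt{2\log k}/k\le\delta\le\gamma$. For each $j\in[k]$ there is a symmetric convex body $A_j$ with $K\subset A_j\subset(1+\delta)K$ such that, for all $T\ge d^2$,*
$$d^{2/3}\sqrt{\delta jT}\ \lesssim\ \operatorname{Reg}_T(A_j)\ \lesssim\ d^{2/3}\sqrt{(1+\delta j)T}\,\log^2d .$$
*Moreover,*
$$\operatorname{Reg}_T(K)\lesssim d^{2/3}\sqrt T\log^2d\qquad\text{and}\qquad\operatorname{Reg}_T(A_k)\gtrsim d^{5/6}\sqrt{\delta T}.$$

Thus every exponent of $d$ between $2/3$ and $5/6$ occurs within any fixed factor $1+\delta$ of $K$. Taking $\delta=1/\log d$ gives the pair described in the abstract.

Call a positive functional $\Phi$ of convex bodies *stable* if $\Phi(A')\le C_0\Phi(A)$ whenever $A\subset A'\subset2A$, with $C_0$ independent of the dimension. One example is the Gaussian width of [MXJ26],
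$$\inf_\lambda\ \mathbb E\max_{a\in A}\Big\langle a,\Big(\int xx^\top d\lambda(x)\Big)^{-1/2}g\Big\rangle,$$
where $g\sim N(0,I_d)$ and $\lambda$ ranges over distributions on $A$. Other examples are volume ratios, type and cotype constants, and entropy numbers and Kolmogorov widths in a fixed Euclidean structure. Products of boundedly many fixed powers of these quantities are also stable.

Suppose that a stable $\Phi$, which may depend on $T$, approximates the minimax regret within a factor $D$ on both $K$ and $A_k$. Corollary 1 with $\delta=\gamma$ then forces
$$C_0D^2\gtrsim d^{1/6}/\log^2d .$$
Hence **every stable functional misses the minimax regret by a polynomial factor.**

#### 3.3.2 Unambiguous formulas

For unambiguous formulas, the two theorems match.

**Corollary 2.** *Let $F$ be any nonempty unambiguous formula of width $w$ on $k$ variables. Let $m\ge\max\{k^3,|\Sigma|\}$ exceed a universal constant, and set $\delta=\gamma/w$. Then for all $T\ge km^2/\delta$,*
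$$m\sqrt{\frac{q(F)}{w}\,T}\ \lesssim\ \operatorname{Reg}_T(A_F)\ \lesssim\ m\sqrt{\frac{q(F)}{w}\,T}\ \log^2d .$$

The ratio $q(F)/w$ can be as small as $1$ and as large as $w^{1-o(1)}$ [AKK16]. Any general characterization of minimax regret, stable or not, would therefore also characterize the randomized query complexity of all unambiguous DNFs, up to logarithmic factors.

#### 3.3.3 The number of batches

Applying the theorems to pointer chasing separates different amounts of adaptivity.

**Corollary 3.** *There is a universal $c>0$ such that the following hold for all sufficiently large $k$.*

*(a) Let $d=k^3$ and $1\le B\le c\,d^{1/3}/\sqrt{\log d}$. There is a symmetric convex body $A\subset\mathbb R^d$ such that, for all $T\ge d^2$,*
$$\operatorname{Reg}_T(A)\lesssim d^{2/3}\sqrt T\log^2d,\qquad \operatorname{Reg}^B_T(A)\gtrsim d^{5/6}\sqrt{T/B}.$$

*(b) Let $d=k^2$ and $2\le B\le c\,d^{1/4}/\sqrt{\log d}$. There is a symmetric convex body $A\subset\mathbb R^d$ such that, for all $\epsilon\le c/B$,*
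$$N^B_\epsilon(A)\lesssim\frac{d\log^2(d/\epsilon)}{\epsilon^2},\qquad N^{B-1}_\epsilon(A)\gtrsim\frac{d^{3/2}}{B^3\epsilon^2},\qquad N^{\lfloor B/2\rfloor}_\epsilon(A)\gtrsim\frac{d^{3/2}}{B^2\epsilon^2}.$$

By part (a), for each $\alpha<1/3$ there are action sets on which every policy with $d^\alpha$ batches loses a polynomial factor. This is consistent with the known $O(\log\log T)$ batch bounds, whose benchmark is a worst case over action sets. The case $B=2$ of part (b) gives a separation of the same order as [MXJ26]. Larger values of $B$ show that it recurs between each pair of consecutive levels.

All three corollaries are proved in Section 4.3.

## 4 Proofs of main results

We prove the two theorems in turn, followed by the corollaries.

### 4.1 Proof of Theorem 1

Write $r_*:=\max_b\|\theta_b\|$ and $\mathrm{opt}:=\max_{a\in A_F}\langle a,\theta\rangle$. Then
$$r_*\le1,\qquad r_*\le\mathrm{opt}\le(1+\delta)r_*,\qquad \operatorname{gap}(a)\le3r_*\ \text{ for all } a\in A_F .$$

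To *probe block $b$ at variance $v\le1$*, pull each of its $m$ coordinate vectors $\lceil1/v\rceil$ times and average. After adding independent noise if necessary, this gives $\hat\theta_b\sim N(\theta_b,vI_m)$ from at most $2m/v$ pulls. Let $L\ge1$. The $\chi^2$ tail bound $\mathbb P[|\chi^2_m-m|>2\sqrt{mL}+2L]\le2e^{-L}$ of [LM00] shows that, with probability at least $1-2e^{-L}$,
$$\big|\|\hat\theta_b-\theta_b\|^2-mv\big|\le4v\sqrt m\,L,\qquad\text{and hence}\qquad\|\hat\theta_b-\theta_b\|^2\le5mLv.\tag{3}$$

#### 4.1.1 Searching for a bonus action

**Lemma 2.** *Let $0<r\le1$ and $L\ge1$, and set $v=\rho^2r^2/(400mL)$. There is a $B$-batch procedure that probes at most $2L\bar q_B(F)$ blocks at variance $v$, and returns at most $k$ bonus actions, each supported on probed blocks. If $r_*\ge r/2$ and $\mathrm{opt}>r_*$, then the list contains an optimal action with probability at least $1-3ke^{-L}$.*

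*Proof.* Imagine that a probe $\hat\theta_b$ of every block is drawn in advance, and is revealed only when that block is probed. Let $\hat x_b$ be a codeword maximizing $\langle\hat\theta_b,x/\|x\|\rangle$ over $\bigcup_{s\in\Sigma}C_s$, and let $\hat z_b$ be its symbol.

Run $\lceil L\rceil$ independent copies of the algorithm defining $\bar q_B(F)$, in parallel, on the string $\hat z$. For each term that has been read and is satisfied by $\hat z$, list the bonus action formed from the codewords $\hat x_b$. There are at most $k$ such terms.

If $\mathrm{opt}>r_*$, then some bonus action is optimal. Fix one, with support $S$ and unit directions $u_b$. Then $\sum_{b\in S}\langle\theta_b,u_b\rangle>w(1-\delta)r_*$, and every summand is at most $r_*$. Each summand therefore exceeds $(1-\delta w)r_*\ge(1-\gamma)r_*$, so
$$\|\theta_b-r_*u_b\|^2\le2\gamma r_*^2=(\rho r_*/4)^2\qquad(b\in S).$$
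When (3) holds, we also have $\|\hat\theta_b-\theta_b\|<\rho r/8\le\rho r_*/4$. Thus $\|\hat\theta_b/r_*-u_b\|<\rho/2$, and Lemma 1(a) shows that $\hat x_b$ has direction $u_b$.

With probability at least $1-2ke^{-L}$ this happens for all $b\in S$. In that case $\hat z$ satisfies the term of the optimal action, and some copy reads this term with probability at least $1-3^{-L}$. ∎

#### 4.1.2 Proof of part (a)

Set
$$H:=km^{3/2}+m^2+\delta m^2\bar q(F),\qquad \Delta_0:=\sqrt{H/T},$$
so that $H/\Delta_0=T\Delta_0=\sqrt{HT}$. If $r_*\le3\Delta_0$, then every policy has regret at most $9T\Delta_0$. We may therefore assume that $r_*>3\Delta_0$.

As in [AO10], we let the confidence level depend on the scale. For $s\ge\Delta_0$, put $L(s):=10\log(ds/\Delta_0)$. Then
$$ke^{-L(s)}\le(\Delta_0/s)^2,\qquad\sum_{\text{dyadic }s\ge\Delta_0}\frac{L(s)}s\lesssim\frac{\log d}{\Delta_0}.\tag{4}$$
The policy has three stages and is cut off after $T$ pulls. Gaps are nonnegative, so the cutoff does not affect our upper bounds.

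**Finding the scale.** For $r=1,\frac12,\frac14,\dots$, as long as $r\ge\Delta_0$, probe every block at variance $v=r^2/(500\sqrt m\,L(r))$ and compute $Z_b=\|\hat\theta_b\|^2-mv$. Stop at the first $r$ with $\max_bZ_b\ge r^2$, and *retain* the blocks with $Z_b\ge r^2/2$. If there is no such $r$, play arbitrarily.

By (3) and a Gaussian tail bound, with probability at least $1-4ke^{-L(r)}$ all blocks satisfy
$$\big|Z_b-\|\theta_b\|^2\big|\le2\sqrt{2vL(r)}\,\|\theta_b\|+4v\sqrt m\,L(r)\le\tfrac1{10}\big(\|\theta_b\|^2+r^2\big).\tag{5}$$
By (4), the probability that (5) fails at some level $r\ge0.45r_*$ is $O(\Delta_0/r_*)$. This event contributes $O(T\Delta_0)$ to the regret.

Outside this event, the stage stops no later than the first level $r\le0.9r_*$, so it stops with $r\ge0.45r_*$. At the stopping level, (5) gives $r_*^2\ge\frac9{11}r^2$. It follows that a block of norm $r_*$ is retained, and that
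$$r/2\le\|\theta_b\|\le r_*\le3r\qquad\text{for every retained block } b.\tag{6}$$
Each visited level $s$ uses $O(km^{3/2}L(s)/s^2)$ pulls, each with gap $O(s)$. By (4), this stage has regret $O(H\log d/\Delta_0)$.

**Listing bonus actions.** If $\delta r<\Delta_0$, take the empty list; in this case $\mathrm{opt}\le r_*+3\Delta_0$. Otherwise apply Lemma 2 with $L=L(r)$. Its failure event contributes $O(T\Delta_0)$ by (4). Since $r\ge\Delta_0/\delta$ and $1/\delta\le d$, its pulls have total regret at most a constant times
$$\frac{L(r)^2\,\bar q(F)\,m^2}{r}\lesssim\frac{\delta m^2\bar q(F)\log^2d}{\Delta_0}\le\frac{H\log^2d}{\Delta_0}.$$

**Eliminating options.** We now condition on the success of the first two stages. An *option* is either a retained block, with value $\|\theta_b\|$, or a listed action, with value $\langle a,\theta\rangle$. Its *deficit* is $\mathrm{opt}$ minus its value. There are at most $2k$ options, and the best has deficit at most $3\Delta_0$.

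Run phases $\Delta=r,r/2,\dots$ as long as $\Delta\ge\Delta_0$, and write $L=L(\Delta)$. In each phase, estimate the value of every surviving option. Then discard the options whose estimate is more than $2\Delta$ below the largest estimate.

A listed action is estimated by the mean of $\lceil2L/\Delta^2\rceil$ pulls. For a block, first probe it at variance $v=r\Delta/(32\sqrt m\,L)$. Then pull the unit vector $\hat u=\hat\theta_b/\|\hat\theta_b\|$ in that block
$$n=\big\lceil128L\|\hat\theta_b\|^2/(r\Delta)^2\big\rceil$$
times, and let $\bar y$ be the mean reward. Define $Z:=mv+2\|\hat\theta_b\|\bar y-\|\hat\theta_b\|^2$, and compare it with the identity
$$\|\theta_b\|^2=\|\hat\theta_b-\theta_b\|^2+2\|\hat\theta_b\|\langle\theta_b,\hat u\rangle-\|\hat\theta_b\|^2 .$$
With probability at least $1-4e^{-L}$, we obtain $|Z-\|\theta_b\|^2|\le r\Delta/8+r\Delta/4$. By (6), the estimate $\sqrt{\max\{Z,0\}}$ is then within $\Delta$ of $\|\theta_b\|$.

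After the last phase, choose any survivor. If it is a listed action, play it for the remaining time. If it is a block, probe it at variance $r\Delta_0/m$ and play the resulting direction $\hat u$ for the remaining time.

Apart from probes, the gap of a pull is the deficit of its option plus, for a block, the *misalignment* $\|\theta_b\|-\langle\theta_b,\hat u\rangle$. We bound the three contributions separately.

*Probes.* Each pull has gap at most $9r$. Probing therefore costs $O(km^{3/2}L/\Delta)$ in phase $\Delta$, and $O(m^2/\Delta_0)$ at the end.

*Misalignment.* Let $E=\|\hat\theta_b-\theta_b\|$. The misalignment is at most $2\min\{\|\theta_b\|,E^2/\|\theta_b\|\}\lesssim\min\{r,E^2/r\}$. In phase $\Delta$ we have
$$n\lesssim\frac{L(r^2+E^2)}{(r\Delta)^2},\qquad\mathbb E E^2=\frac{\sqrt m\,r\Delta}{32L}.\tag{7}$$
Since $(r^2+E^2)\min\{r,E^2/r\}\le2rE^2$, the expected cost is $O(\sqrt m/\Delta)$ per block. For the final direction $\mathbb EE^2=r\Delta_0$, so its expected cost is $O(T\Delta_0)$.

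*Deficits.* Call phase $\Delta$ *accurate* if all of its estimates are within $\Delta$ of the values. If all earlier phases are accurate, the best option has survived, and every option entering phase $\Delta$ has deficit at most $11\Delta$. By (7) and $\Delta\le r$, each option receives $O(\sqrt m\,L/\Delta^2)$ non-probe pulls in expectation. These cost $O(k\sqrt m\,L/\Delta)$ in total.

If every phase is accurate, the final option has deficit $O(\Delta_0)$. If phase $\Delta$ is the first inaccurate one, all later deficits are still at most $11\Delta$. That event has probability at most $8(\Delta_0/\Delta)^2$, so the sum of these contributions over $\Delta$ is $O(T\Delta_0)$.

Summing over phases using (4), and adding the first two stages, gives expected regret $O(H\log^2d/\Delta_0+T\Delta_0)$. This proves part (a). ∎

#### 4.1.3 Proof of part (b)

We need a one-batch version of the norm estimator of [MXJ26], which is proved in Appendix B.

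**Lemma 3.** *Let $\|\theta_b\|\le1$, $0<\epsilon\le1/2$ and $L=10\log(d/\epsilon)$. One batch of $O(mL^2/\epsilon^2)$ pulls estimates $\|\theta_b\|$ within $\epsilon/10$, with probability at least $1-2Le^{-L}$.*

The policy runs two procedures side by side.

1. In the first batch, apply Lemma 3 to every block. In the second, probe the block with the largest estimate at variance $\epsilon^2/(2000mL)$. The resulting direction $\hat u$ is a candidate, and its score is the estimated norm of the block.
2. In batches $1,\dots,B$, apply Lemma 2 with $r=\epsilon/(2\delta)$. Whenever a block is probed, take a second independent probe $\tilde\theta_b$ in the same batch. Each listed action $a$ is a candidate, with score $\sum_b\langle a_b,\tilde\theta_b\rangle$.

The output is the candidate with the highest score. The number of pulls is of the claimed order.

The following statements hold together with probability $1-O(kLe^{-L})\ge0.9$.

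- By (3), the probe defining $\hat u$ has error at most $\epsilon/20$, so its misalignment is at most $\epsilon/10$. Hence $\hat u$ has mean reward at least $r_*-0.3\epsilon$, and its score is accurate to $\epsilon/5$.
- Each listed action has $\|a\|\le2$, so its score is accurate to $2\sqrt{2Lv}\le\epsilon/(\delta\sqrt{200m})\le\epsilon/10$.
- If $\mathrm{opt}>r_*+\epsilon/4$, then $r_*>\epsilon/(4\delta)=r/2$, and the list contains an optimal action.

Thus some candidate has gap at most $0.55\epsilon$. Selection by scores loses at most another $0.4\epsilon$. ∎

### 4.2 Proof of Theorem 2

Put $\eta=\delta/100$, and fix an amplitude $0<R\le1/2$, to be chosen later. Let $z$ be a string that satisfies some term. Draw $x_b$ uniformly from $C_{z_b}$, independently over $b$, and set $\theta_b=Rx_b$. Since $(1+\delta)(1+\eta)R\le1$, we have $\theta\in A_F^\circ$.

#### 4.2.1 From policies to query algorithms

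Fix a $B$-batch policy with a bounded number of pulls. We generate its rewards from separate observations of the blocks,
$$Y_{t,b}=R\langle a_{t,b},x_b\rangle+\sqrt{\|a_{t,b}\|/2}\;\xi_{t,b},$$
where the $\xi_{t,b}$ are independent standard normal variables. Blocks with $a_{t,b}=0$ are omitted. Since $\sum_b\|a_{t,b}\|\le2$, adding suitable independent Gaussian noise to $\sum_bY_{t,b}$ gives a reward with the correct law. Let $\mathbb P_z$ be the joint law of $x$ and the entire run.

Set $\tau:=m^2/(20R^2)$. Block $b$ is *sealed at time $t$* if $\sum_{s\le t}\|a_{s,b}\|\le\tau$. It *opens* at the first time this fails. Whether a block is sealed at time $t$ is known before $Y_{t,b}$ is generated.

Let $\ell_b(x_b)$ be the likelihood of the sealed observations of block $b$, relative to $x_b=0$. It has the form $\exp(\langle h_b,x_b\rangle-\frac12x_b^\top W_bx_b)$, where
$$W_b=2R^2\sum_{t\text{ sealed}}\frac{a_{t,b}a_{t,b}^\top}{\|a_{t,b}\|},\qquad\operatorname{tr}W_b\le2R^2\tau=\frac{m^2}{10}.$$
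Hence $f_b:=\ell_b/\int\ell_b\,d\nu$ is a weak tilt on every run.

Now define a second law $\mathbb Q_z$ as follows.

- While block $b$ is sealed, draw $Y_{t,b}$ from its predictive distribution under the prior $\nu$, given the earlier observations of that block.
- When the block opens, draw $x_b\in C_{z_b}$ with probability proportional to $\ell_b(x_b)$. Use it to generate the current and all later observations of the block.
- If the block never opens, draw $x_b$ in the same way after the policy has finished and produced its output.

**Lemma 4.** *(a) We have $\mathbb P_z\le1.01\,\mathbb Q_z$.*

*(b) For each $b$, let $v_b\in\mathbb R^m$ be determined by the history up to the moment at which $\mathbb Q_z$ draws $x_b$. With $\mathbb P_z$-probability at least $0.99$, we have $\langle v_b,x_b\rangle\le0.9\|v_b\|$ for all $b$.*

*(c) Suppose that for every satisfying string $z$, with $\mathbb P_z$-probability at least $0.89$, at most $p$ blocks open and they include all variables of a satisfied term. Then $q_B(F)\le p$.*

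*Proof.* Write both joint densities as products in time order. The factors for the policy's choices, the added noise and the unsealed observations agree. The remaining factor for block $b$ is $\ell_b(x_b)/|C_{z_b}|$ under $\mathbb P_z$. Under $\mathbb Q_z$ the predictive densities telescope, and the factor is
$$\Big(\int\ell_b\,d\nu\Big)\frac{\ell_b(x_b)}{\sum_{x\in C_{z_b}}\ell_b(x)}.$$
Consequently,
$$\frac{d\mathbb P_z}{d\mathbb Q_z}=\prod_{b=1}^kM_b,\qquad M_b:=\frac1{|C_{z_b}|}\sum_{x\in C_{z_b}}f_b(x).$$
By Lemma 1(b), any product of at most $k\le m$ of these factors is at most $e^{2/m}\le1.01$. This proves (a).

For (b), let $G_b$ be the event $\langle v_b,x_b\rangle>0.9\|v_b\|$. Conditioning on the history just before $x_b$ is drawn, and using Lemma 1(b) again, gives
$$\mathbb P_z[G_b]\le1.01\,\mathbb E_{\mathbb Q_z}\big[M_b\,\mathbb I[G_b]\big]\le1.01\,e^{-m/5}.$$
A union bound over $b$ proves (b).

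For (c), a query algorithm can simulate the run under $\mathbb Q_z$, because $z_b$ is needed only when block $b$ opens. All actions of a batch are known at its start, and hence so are the blocks that open during it. The algorithm queries these blocks in a single round, and halts if its total would exceed $p$. By (a), it reads a satisfied term with probability at least $0.89/1.01>2/3$. ∎

#### 4.2.2 Main portion of proof

The next lemma is deterministic. It says that a good action spends little on blocks whose directions are unknown, and requires a satisfied term among the other blocks.

**Lemma 5.** *Let $a\in A_F$ have blocks $a_b=v_b+v'_b$, where $\langle v_b,x_b\rangle\le0.9\|v_b\|$. Let $\lambda_b\ge\|v_b\|$ and $\lambda'_b\ge\|v'_b\|$ satisfy $\sum_b(\lambda_b+\lambda'_b)\le1+\delta$. Let $U$ be a set of blocks on which $v'_b=0$. If $\operatorname{gap}(a)\le\delta R/20$, then $\sum_b\lambda_b\le\delta$, and some term satisfied by $z$ has no variable in $U$.*

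*Proof.* Write $\Lambda=\sum_b\lambda_b$ and $g=\operatorname{gap}(a)/R$. A satisfied term provides a bonus action with reward at least $(1+\delta)(1-\eta)R$. On the other hand,
$$\langle a,x\rangle\le0.9\Lambda+(1+\eta)(1+\delta-\Lambda).$$
Therefore
$$g\ge0.1\Lambda-4\eta,\tag{8}$$
which gives $\Lambda\le0.9\delta$.

Suppose that every satisfied term meets $U$. We claim that
$$\sum_{b\notin U}\langle a'_b,x_b\rangle\le1+\eta\qquad\text{for all }a'\in A_F.\tag{9}$$
This is clear for $a'\in K$. A bonus action either has a block in $U$, or has a block whose symbol differs from $z_b$. In the second case, Lemma 1(a) shows that its direction in that block has inner product at most $(1-\rho^2/2)(1+\eta)$ with $x_b$. In both cases the left side of (9) is at most
$$(1+\delta)\Big(1-\frac{\rho^2}{2w}\Big)(1+\eta)\le1+\eta,$$
because $\delta\le\gamma/w$. Linearity extends (9) to the convex hull.

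It follows that $\langle a,x\rangle\le1+\eta+0.9\Lambda$, and so $g\ge\delta-3\eta-0.9\Lambda$. Adding nine times (8) yields $10g\ge\delta-39\eta=0.61\delta$. This contradicts $g\le\delta/20$. ∎

In both parts below, $U$ is the set of blocks that never open.

**Proof of part (a).** Write $q=q_B(F)$ and choose $R^2=qm^2/(80\delta T)$. The condition on $T$ ensures that $R\le1/2$.

Suppose that some $B$-batch policy has worst-case regret at most $\delta RT/200$. By Markov's inequality, its average action $a=\frac1T\sum_ta_t$ has gap at most $\delta R/20$ with $\mathbb P_z$-probability at least $0.9$. Define
$$v_b=\frac1T\sum_{t\text{ sealed for }b}a_{t,b},\qquad\lambda_b=\frac1T\sum_{t\text{ sealed for }b}\|a_{t,b}\|,$$
and define $v'_b,\lambda'_b$ by the corresponding sums over the other times.

By Lemmas 4(b) and 5, with probability at least $0.89$ all variables of some satisfied term open, and $\sum_b\lambda_b\le\delta$. Every block that opens has $T\lambda_b>\tau-2\ge\tau/2$. The number of open blocks is then at most
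$$\frac{2\delta T}{\tau}=\frac{40\,\delta TR^2}{m^2}=\frac q2 .$$
Lemma 4(c) gives $q\le q/2$, a contradiction. Hence
$$\operatorname{Reg}^B_T(A_F)\ge\frac{\delta RT}{200}\ge\frac{\sqrt{\delta m^2qT}}{2000}.$$

**Proof of part (b).** Choose $R=20\epsilon/\delta\le1/2$, and consider a successful policy with at most $n$ pulls and output $\hat a$. Set $v_b=\hat a_b$ for $b\in U$, and $v_b=0$ otherwise. Put $v'_b=\hat a_b-v_b$, $\lambda_b=\|v_b\|$ and $\lambda'_b=\|v'_b\|$.

Lemmas 4(b) and 5 again show that all variables of some satisfied term open, with probability at least $0.89$. At most $2n/\tau$ blocks can open. Lemma 4(c) therefore gives
$$q_B(F)\le\frac{2n}\tau=\frac{16000\,n\epsilon^2}{\delta^2m^2}.\qquad∎$$

### 4.3 Proofs of the corollaries

**Proof of Corollary 1.** Let $\Sigma=\{1,2\}$, and let $F$ consist of the terms "$z_b=1$" for $b\le j$. Clearly $\bar q(F)\le j$.

Now place a single symbol $1$ uniformly among the first $j$ positions. A deterministic algorithm follows a fixed sequence of queries until it finds this symbol, so $p$ queries succeed with probability at most $p/j$. Averaging over internal randomness gives $q(F)\ge2j/3$.

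Take $A_j=A_F$. Here $km^{3/2}=m^2=d^{4/3}$ and $km^2/\delta\le d^2$, so Theorems 1(a) and 2(a) give the bounds for $A_j$. The empty formula gives the bound for $K$. ∎

**Proof of Corollary 2.** Conditions (2) hold for large $m$, because $w\le k\le m^{1/3}$. We have $km^{3/2}\le m^2$ and $\bar q(F)=q(F)\ge w$. The quantity in parentheses in Theorem 1(a) is therefore $O(m^2q(F)/w)$, which matches Theorem 2(a). ∎

**Proof of Corollary 3.** Let $\Sigma=[k]$ and $w\le k$. The pointer chasing formula $P_w$ has one term for each sequence of distinct indices $b_1=1,b_2,\dots,b_w$ and each $b_{w+1}\in[k]$. The term requires that $z_{b_t}=b_{t+1}$ for all $t\le w$. This formula is unambiguous, and following the pointers shows that $\bar q_w(P_w)\le w$.

Pointer chasing is a standard source of round hierarchies [NW93, CG17]. Appendix C proves the form that we need.

**Lemma 6.** *For $1\le B<w\le k$, we have $q_B(P_w)\ge\frac k3\min\{1,\frac{w-B}B\}$.*

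For part (a), take $m=k^2$, $w=2B$ and $\delta=\gamma/w$. Conditions (2) hold if $c$ is small enough. Then $\delta\bar q(P_w)\le1$ and $\delta q_B(P_w)\gtrsim k/B$. Apply Theorems 1(a) and 2(a).

For part (b), take $m=k$, $w=B$ and $\delta=\gamma/B$, so that (2) again holds. Then $\delta^2\bar q_B(P_w)\le1$, while $q_{B-1}(P_w)\ge k/(3B)$ and $q_{\lfloor B/2\rfloor}(P_w)\ge k/3$. Apply Theorems 1(b) and 2(b). ∎

## 5 Discussion

We have shown that linear bandits on symmetric convex bodies reproduce the query complexity of unambiguous formulas, including its dependence on the number of rounds. This rules out any stable geometric characterization of minimax regret. It also shows that the adaptivity needed for optimality can grow polynomially with the dimension.

Our results do not give a formula for the regret of every action set, and they do not preclude geometric formulas for restricted families. The bodies $A_F$ have exponentially many bonus actions, and we have not optimized constants or running times. We also do not know whether the exponents are the largest possible. It remains open whether a constant-factor perturbation can change the regret by more than $d^{1/6+o(1)}$, and whether more than $d^{1/3+o(1)}$ batches can be necessary at polynomial horizons.

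## Appendix A. Proof of Lemma 1

Let $\mathcal S=\{x\mid|\|x\|-1|\le\delta/100\}$, and let $\nu_{\mathcal S}$ be $\nu$ conditioned on $\mathcal S$. Gaussian concentration gives $\nu(\mathcal S)\ge1-m^{-2}$ when $\kappa$ is large enough. For each $s\in[m]$, draw $N=\lceil e^{5m}\rceil$ independent points from $\nu_{\mathcal S}$. Let $C_s$ consist of these points and their negatives.

**Separation.** The sampled directions are independent and uniform on the sphere. A cap of Euclidean radius $\rho$ has normalized measure at most $\rho^{m-1}$. Hence (a) fails with probability at most $2(mN)^2\rho^{m-1}$, which tends to zero as $m\to\infty$.

**Uniform approximation.** Let $\mathcal E$ be the class of sets $\{x\mid p(x)>0\}\cap D$, where $p$ is a polynomial of degree at most two, and $D$ is a closed halfspace or all of $\mathbb R^m$. Both constituent classes have VC dimension $O(m^2)$. By Sauer's lemma, $\mathcal E$ has growth function $\Pi(N)\le(N+1)^{O(m^2)}=e^{O(m^3)}$.

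The Vapnik–Chervonenkis inequality [DGL96, Theorem 12.5] states that the empirical measure of $N$ independent points deviates from their law by more than $t$ on some set of the class with probability at most $8\Pi(N)e^{-Nt^2/32}$. Take $t=e^{-2m}$, and apply a union bound over $s$. Both $\mathcal E$ and $\nu_{\mathcal S}$ are invariant under negation. Thus, for large $m$, there are codebooks satisfying (a) and
$$\Big|\frac{|C_s\cap G|}{|C_s|}-\nu_{\mathcal S}(G)\Big|\le e^{-2m}\qquad\text{for all }s\in[m],\ G\in\mathcal E.\tag{10}$$

**Bounds for tilts.** Let $f$ be a weak tilt. The measure $f\,d\nu$ is Gaussian with precision matrix $mI+W$. Whatever the value of $h$, its Lebesgue density is at most
$$\Big(\frac m{2\pi}\Big)^{m/2}\det(I+W/m)^{1/2}\le\Big(\frac m{2\pi}\Big)^{m/2}e^{m/20}.\tag{11}$$
In particular, $f(x)\le\exp(m\|x\|^2/2+m/20)\le e^m$ on $\mathcal S$. The sets $\{f>t\}\cap D$ belong to $\mathcal E$. Integrating (10) over $t\in(0,e^m)$ gives
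$$\frac1{|C_s|}\sum_{x\in C_s\cap D}f(x)\le\frac1{1-m^{-2}}\int_{\mathcal S\cap D}f\,d\nu+e^{-m}.\tag{12}$$
The choice $D=\mathbb R^m$ proves the first bound in (b).

For the second bound, take $D=\{x\mid\langle u,x\rangle\ge0.9\}$. Every $x\in\mathcal S\cap D$ satisfies $\|x-0.9u\|^2\le1.01^2-0.81=0.2101$. A ball of radius $t$ in $\mathbb R^m$ has volume at most $(2\pi et^2/m)^{m/2}$. By (11),
$$\int_{\mathcal S\cap D}f\,d\nu\le e^{m/20}(0.2101\,e)^{m/2}\le e^{-0.22m}.$$
Substituting into (12) completes the proof for large $m$. ∎

## Appendix B. Proof of Lemma 3

Write $R=\|\theta_b\|$. Let $\sigma$ range over $\epsilon,2\epsilon,4\epsilon,\dots$, up to the first value that is at least $1$. There are at most $L$ such scales.

For each $\sigma$, draw $J=\lceil C_1L\sigma^2/\epsilon^2\rceil$ independent uniform sign vectors $s_i\in\{\pm1\}^m$, where $C_1$ is a large universal constant. Pull each $s_i/\sqrt m$ exactly $\lceil m/\sigma^2\rceil$ times in block $b$. All these pulls can be made in one batch, and each scale uses $O(mL/\epsilon^2)$ of them.

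Rescaling the mean rewards, and adding noise if necessary, gives $Y_i=\langle s_i,\theta_b\rangle+\sigma g_i$ with $g_i\sim N(0,1)$. Each $Y_i$ has second moment $R^2+\sigma^2$, and is sub-Gaussian with that variance proxy. Put $Z_\sigma=\frac1J\sum_iY_i^2-\sigma^2$. Since $\epsilon\le\sigma$, Bernstein's inequality for sub-exponential variables shows that
$$|Z_\sigma-r^2|\le\frac{\epsilon}{1000\,\sigma}(r^2+\sigma^2)\tag{13}$$
holds for $r=R$ with probability at least $1-2e^{-L}$.

Output any $r\in[0,1]$ that satisfies (13) at every scale, or $0$ if there is none. With probability at least $1-2Le^{-L}$, the true norm $R$ is one such value. On this event, let $\sigma$ be the smallest scale that is at least $\max\{r,R\}$. Applying (13) to both $r$ and $R$ gives $|r^2-R^2|\le\sigma\epsilon/250$.

If $\sigma=\epsilon$, then $|r-R|^2\le\epsilon^2/250$. Otherwise $\sigma\le2(r+R)$, and $|r-R|\le\epsilon/125$. In both cases the error is at most $\epsilon/10$. ∎

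## Appendix C. Proof of Lemma 6

Let $z$ be a uniformly random permutation of $[k]$ consisting of a single cycle. It always satisfies a term of $P_w$. By averaging, it suffices to consider a deterministic $B$-round algorithm that makes at most $p$ queries and succeeds with probability at least $2/3$. We may assume that $p\le k/2$.

Let $D_i$ be the length of the longest initial part of the sequence $1,z_1,z_{z_1},\dots$ whose entries have all been queried after round $i$. Success means that $D_B\ge w$.

Before a round, the known pointers partition $[k]$ into directed paths, including single vertices. Each path ends at its only unqueried vertex. Conditional on the past, the cyclic order of these paths is uniform. Call a path *blocked* if its last vertex is not queried in the coming round. At least $k-p\ge k/2$ paths are blocked.

If the path containing $1$ is blocked, then $D_i=D_{i-1}$, and we set $X_i=0$. Otherwise $D_i-D_{i-1}=1+X_i$. Here $X_i$ counts the vertices, queried by the end of round $i$, in the subsequent paths up to and including the first blocked one.

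A given path is counted only if it precedes every other blocked path. This has conditional probability at most $2/k$. Since at most $p$ vertices are ever queried, $\mathbb EX_i\le2p/k$. Markov's inequality now gives
$$\frac23\le\mathbb P\Big[\sum_{i=1}^BX_i\ge w-B\Big]\le\frac{2pB}{k(w-B)},$$
and so $p\ge k(w-B)/(3B)$. ∎
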